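\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\proof{\noindent\textbf{Proof: }}
\def\qed{\hfill$\Box$\medskip}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\1{\mathbf{1}}
\def\ol{\overline}
\def\ep{\epsilon}

\begin{document}

\title{Spatial Brownian motion in renormalized inverse-square potentials:
The phase transition for every stationary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B_s$ be a Brownian motion in $\R^3$, and let $\ol V$ be the renormalized potential with kernel $|x|^{-2}$ of an independent random measure $\omega$. When $\omega$ is the Poisson field, the quenched moment
$$
u_\theta(t)=\E_0\exp\Big\{\theta\int_0^t\ol V(B_s)\,ds\Big\}
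$$
is known to be finite exactly for $\theta\le1/16$. We remove the Poisson hypothesis. For every stationary ergodic $\omega$ of finite intensity and every $\theta>0$, we give a necessary and sufficient condition for finiteness in terms of the masses of balls. For point processes, a positive critical coupling always has the form $1/(8k)$ with $k$ an integer, and the moment is finite at that coupling. Under a growth condition on the far field, we also obtain matching bounds on $\log u_\theta(t)$ that are uniform in $\theta$.

For the Poisson field itself, we show that as $\theta\downarrow1/16$ the divergence first appears at distances $R$ with
$$
\log R\asymp\exp\Big\{\frac{3\pi}{2\sqrt{\theta-1/16}}\Big\},
$$
and we determine the crossover at each jump of the growth exponent. The main tool is a Hardy inequality for arbitrary mass distributions, with no loss in the coupling constant.
\end{abstract}

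\section{Introduction}

A Brownian particle $B_s$ moves in $\R^3$ through matter distributed according to an independent nonnegative random measure $\omega$. A unit mass at $y$ creates the potential $|x-y|^{-2}$. We use $\P_x,\E_x$ for the particle started at $x$ and $\P,\E$ for the environment. Throughout, $\omega$ is nonzero, stationary and ergodic, and has finite intensity. We write $B(x,r)$ for a closed ball, $\omega_R$ for the restriction of $\omega$ to $B(0,R)$, and $T_R$ for the exit time from that ball. For a finite measure $\nu$ put
$$
V_\nu(x)=\int|x-y|^{-2}\,\nu(dy).
$$
The letters $c,C$ denote positive deterministic constants, and $K$ denotes a finite constant that may depend on the environment.

Since $V_{\omega_R}\to\infty$ as $R\to\infty$, the potential of $\omega$ has to be renormalized. By a \emph{renormalized potential} we mean any function
\begin{equation}\label{V}
\ol V(x)=\int\bigg[\frac1{|x-y|^2}-\1_{\{|y|>1\}}\Big(\frac1{|y|^2}+\frac{2x\cdot y}{|y|^4}\Big)\bigg]\omega(dy)+\xi_0+\xi\cdot x,
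\end{equation}
where $\xi_0\in\R$ and $\xi\in\R^3$ may depend on $\omega$. The bracket is $O(|x|^2|y|^{-4})$ for $|y|>1\vee2|x|$. By the ergodic theorem, $\omega(B(0,r))\le Kr^3$ for $r\ge1$. Hence the integral converges at infinity, and almost surely
\begin{equation}\label{trunc}
V_{\omega_{2R}}-KR\log(2R)\le\ol V\le V_{\omega_{2R}}+KR\log(2R)\quad\text{on }B(0,R),\quad R\ge1.
\end{equation}
For the Poisson field of unit intensity, the compensated integral $\int|x-y|^{-2}[\omega(dy)-dy]$ has the form \eqref{V}. Indeed, the two subtracted kernels are square integrable, and the Lebesgue integral of the bracket is $4\pi$ for every $x$. Our object is the quenched exponential moment
$$
u_\theta(t)=\E_0\exp\Big\{\theta\int_0^t\ol V(B_s)\,ds\Big\},\qquad\theta,t>0,
$$
which is the Feynman--Kac solution of the parabolic Anderson model at the origin.

Earlier work on this moment concerns the Poisson field. Chen and Kulik \cite{CK} introduced the renormalization for kernels $|x|^{-p}$, and Chen \cite{Chen} found the quenched asymptotics for $p<2$. For $p=2$, Chen and Rosi\'nski \cite[Theorem 2.1]{CR} proved that $u_\theta(t)$ is finite if $\theta<1/16$ and infinite if $\theta>1/16$. They also gave integral tests for the fluctuations of $\log u_\theta(t)$ around $t^{(k+1)/(k-1)}$, where $k=\lfloor1/(8\theta)\rfloor$. Nelson and dos Santos \cite{NS} proved finiteness at $\theta=1/16$ and tightness on this scale for fixed $\theta$. They also determined the order of the lower envelope, and treated attenuated kernels in all dimensions $d\ge3$.

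We answer two questions raised by these results. First, what decides finiteness when $\omega$ is not Poisson? We give a criterion for every $\omega$ and every $\theta$, with no mixing assumption. Under finite range of dependence it becomes a single moment condition. This is an analogue of the existence theorem of G\"artner and Molchanov \cite{GM} for i.i.d.\ lattice potentials. Second, what happens in the Poisson model near $\theta=1/16$, and near the points where the exponent $(k+1)/(k-1)$ jumps? We find the scale of each of these transitions.

Both questions call for an estimate of the top of the spectrum of $\frac12\Delta+V_\nu$ that remains accurate when the mass is barely above the Hardy constant $1/8$. General estimates of Fefferman--Phong type \cite{Fef} lose a constant factor in the coupling. Multipolar Hardy inequalities \cite{BDE,CZ,FMT,NS} keep the coupling, but concern finitely many poles. Theorem \ref{hardy} gives a two-sided estimate, with absolute constants, for every finite measure.

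Section \ref{main} states the results, and Section \ref{basic} collects the tools. The lower and upper bounds are proved in Sections \ref{lb} and \ref{ub}, and the corollaries in Section \ref{cor}. Section \ref{H} proves Theorem \ref{hardy}. It is deterministic, and uses nothing from Sections \ref{basic}--\ref{cor} except the localization formula \eqref{loc}.

\section{Main results}\label{main}

Let $\nu$ be a finite measure on $\R^3$. The \emph{binding radius} $\ell_\nu(x)\in[0,\infty]$ is the supremum of the $L>0$ such that
\begin{equation}\label{ell}
\int\Big(2\nu\big(B(x,e^s)\big)-\frac14\Big)f(s)^2\,ds\le\int f'(s)^2\,ds
\end{equation}
for all Lipschitz $f$ with compact support in $(-\infty,\log L]$. Here $\sup\emptyset=0$. Thus $\ell_\nu(x)$ is found from the masses of the balls around $x$ by a one-dimensional Sturm test. It decreases when $\nu$ increases, and
\begin{align}
\nu(B(x,r))\le\tfrac18\quad&\Longrightarrow\quad\ell_\nu(x)\ge r,\label{e1}\\
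\nu(B(x,r))\ge m>\tfrac18\quad&\Longrightarrow\quad\ell_\nu(x)\le r\exp\big\{\pi/\sqrt{2m-1/4}\,\big\}.\label{e2}
\end{align}
The first implication is immediate. For the second, test \eqref{ell} with one arch of a sine function. Now cut off the kernel at the binding radius, and set
$$
\Lambda(\nu)=\sup_{x\in\R^3}\int\frac{\nu(dy)}{\big(|x-y|\vee\ell_\nu(x)\big)^2}.
$$
Since $\ell_\nu$ is upper semicontinuous, the supremum may be taken over rational $x$. By \eqref{e1}, $\nu(B(x,\ell_\nu(x)))\ge1/8$ whenever $\ell_\nu(x)<\infty$. Therefore
\begin{equation}\label{e3}
\tfrac18\,\ell_*^{-2}\le\Lambda(\nu)\le\nu(\R^3)\,\ell_*^{-2},\qquad\text{where }\ell_*=\inf_x\ell_\nu(x).
\end{equation}

\begin{theorem}\label{crit}
For every $\theta>0$, exactly one of the following holds.
\begin{enumerate}
\item[(i)] Almost surely, $\lim_{R\to\infty}R^{-2}\Lambda(\theta\omega_R)=0$ and $u_\theta(t)<\infty$ for all $t>0$.
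\item[(ii)] Almost surely, $\limsup_{R\to\infty}R^{-2}\Lambda(\theta\omega_R)=\infty$ and $u_\theta(t)=\infty$ for all $t>0$.
\end{enumerate}
\end{theorem}

In particular, blow-up never occurs at a positive finite time, and the choice of $\xi_0,\xi$ is irrelevant. Let $\Theta$ be the set of $\theta$ for which (i) holds, and put
$$
\Lambda_\theta(z)=\Lambda\big(\theta\omega|_{B(z,2)}\big),\qquad z\in\Z^3.
$$
We say that $\omega$ has \emph{finite range} if, for some $r$, its restrictions to any two sets at distance more than $r$ are independent.

\begin{theorem}\label{mom}
If $\E\,\Lambda_\theta(0)^{3/2}<\infty$, then $\theta\in\Theta$. If $\omega$ has finite range, the converse also holds.
\end{theorem}

\begin{corollary}\label{ex}
\begin{enumerate}
\item[(a)] If $\omega$ is a point process, then $\Theta$ is empty or $\Theta=(0,\frac1{8k}]$ for an integer $k\ge1$. Every $k$ occurs for some simple point process.
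\item[(b)] If $\omega$ is a simple point process and $\E\sum|y-y'|^{-3}<\infty$, where the sum is over pairs of distinct points in $B(0,2)$, then $\Theta=(0,\frac18]$. This covers determinantal processes with a H\"older continuous, translation invariant Hermitian kernel.
\item[(c)] Let $\omega=\sum_im_i\delta_{y_i}$, where $(y_i,m_i)$ is a Poisson process on $\R^3\times(0,\infty)$ with intensity $dy\,\Pi(dm)$ and $0<\int m\,\Pi(dm)<\infty$. Let $m_*\le\infty$ be the supremum of the support of $\Pi$. Then $\theta\in\Theta$ if and only if $16\theta m_*\le1$.
\item[(d)] There is a finite range measure $\omega$ for which $\Theta$ is the open interval $(0,1)$.
\end{enumerate}
\end{corollary}

The case $\Pi=\delta_1$ of (c) is \cite[Theorem 2.1]{CR} together with the endpoint from \cite{NS}. In (c) the measure $\Pi$ may be infinite, and then the poles are dense in $\R^3$.

The growth of $u_\theta(t)$ does depend on the renormalization, so here we need a condition on the far field. Fix a smooth $\chi$ with $\1_{B(0,1/2)}\le\chi\le\1_{B(0,1)}$, and write
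$$
\ol V=V^0+F,\qquad V^0(x)=\int\frac{\chi(x-y)}{|x-y|^2}\,\omega(dy),
$$
with $F$ continuous. The condition is that, for some $\gamma\in(0,2)$, almost surely
\begin{equation}\label{far}
|F(x)|\le K(1+|x|)^\gamma,\qquad x\in\R^3.
\end{equation}
The Poisson field with its compensated potential satisfies \eqref{far} for every $\gamma>0$; compare \cite[Lemma 3.3]{CR}. Indeed, $F$ is then a constant plus the compensated integral of a kernel that lies, with its gradient, in $L^2\cap L^\infty$. So $F$ and $\nabla F$ are stationary with all moments finite, and Sobolev's inequality and the Borel--Cantelli lemma apply. Put $\beta=(2+\gamma)/(2-\gamma)$ and
$$
\Psi_\theta(t)=\sup_{z\in\Z^3}\Big\{t\Lambda_\theta(z)-\frac{|z|^2}t\Big\}.
$$

\begin{theorem}\label{growth}
There are absolute constants $c,C$ with the following property. Assume \eqref{far} and let $\theta_1<\infty$. Almost surely there is $K<\infty$ such that, for all $t\ge1$ and $0<\theta\le\theta_1$,
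$$
\Psi_\theta(ct)-Kt^\beta\le\log u_\theta(t)\le\Psi_\theta(Ct)+Kt^\beta.
$$
\end{theorem}

\begin{corollary}\label{test}
Assume \eqref{far} and that $\omega$ has finite range. Let $h\ge1$ be increasing and regularly varying with index greater than $\beta-1$. Then almost surely
$$
\limsup_{t\to\infty}\frac{\log u_\theta(t)}{t\,h(t)}=
\begin{cases}
0&\text{if }\displaystyle\int_1^\infty t^2h(t)^{3/2}\,\P\{\Lambda_\theta(0)>h(t)\}\,dt<\infty,\\
\infty&\text{otherwise.}
\end{cases}
$$
\end{corollary}

By Lemma \ref{tail} below, this contains the limsup test \cite[Theorem 2.2]{CR}.

In the next two theorems, $\omega$ is the Poisson field of unit intensity and $\ol V$ is its compensated potential. The first theorem locates the divergence just above the critical coupling.

\begin{theorem}\label{length}
Fix $t>0$, let $R_\theta\ge1$ be deterministic, and put
$$
v_\theta=\E_0\Big[\exp\Big\{\theta\int_0^t\ol V(B_s)\,ds\Big\};\ T_{R_\theta}>t\Big],\qquad
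L_\theta=\exp\Big\{\frac{3\pi}{2\sqrt{\theta-1/16}}\Big\}.
$$
Let $\theta\downarrow1/16$. If $L_\theta^{-1}\log R_\theta\to0$, then $v_\theta$ stays bounded in probability. If $L_\theta^{-1}\log R_\theta\to\infty$, then $v_\theta\to\infty$ in probability.
\end{theorem}

The second theorem allows $\theta$ to depend on $t$. From now on
$$
k=\Big\lfloor\frac1{8\theta}\Big\rfloor,\qquad\eta=\sqrt{2(k+1)\theta-\tfrac14}\in\big(0,\sqrt{2\theta}\,\big].
$$

\begin{theorem}\label{window}
Let $0<\theta_0\le1/16$, and put
$$
b_\theta(t)=\exp\Big\{-\frac{2\pi k}{(k-1)\eta}\Big\}\,t^{\frac{k+1}{k-1}}+t^{\frac{k+2}k}.
$$
Then
$$
\lim_{H\to\infty}\ \liminf_{t\to\infty}\ \inf_{\theta_0\le\theta\le1/16}
\P\Big\{H^{-1}\le\frac{\log u_\theta(t)}{b_\theta(t)}\le H\Big\}=1.
$$
\end{theorem}

So each jump of the exponent takes place in a window of width $(\log t)^{-2}$. To see this, fix $k\ge2$ and $w>0$, and let $\theta=\frac1{8(k+1)}+\frac{\pi^2w^2}{2(k+1)(\log t)^2}$. Then $\eta=\pi w/\log t$, and
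$$
\frac{\log\log u_\theta(t)}{\log t}\longrightarrow
\max\Big\{\frac{k+2}k,\ \frac{k+1}{k-1}-\frac{2k}{(k-1)w}\Big\}\quad\text{in probability}.
$$
The limit leaves the lower step at $w=k^2$ and approaches the upper step as $w\to\infty$. Theorems \ref{growth}, \ref{length} and \ref{window} determine orders of magnitude; we do not identify leading constants.

All these results rest on one deterministic estimate. For a locally integrable $W\ge0$, let
$$
\lambda_W(D)=\sup\Big\{\int Wg^2-\frac12\int|\nabla g|^2\Big\},
$$
where $g$ ranges over Lipschitz functions with compact support in $D$ and $\|g\|_2=1$. Write $\lambda(\nu)=\lambda_{V_\nu}(\R^3)\in[0,\infty]$.

\begin{theorem}\label{hardy}
There are absolute constants $c,C$ such that, for every finite measure $\nu$ on $\R^3$,
$$
c\,\Lambda(\nu)\le\lambda(\nu)\le C\,\Lambda(\nu).
$$
\end{theorem}

For $\nu=m\delta_0$ both quantities vanish if $m\le1/8$ and are infinite otherwise. This case is Hardy's inequality with its sharp constant. In Sections \ref{basic}--\ref{cor} we pass freely between $\Lambda$ and $\lambda$. Since $\lambda$ is monotone in the measure, $\theta\in\Theta$ implies $(0,\theta]\subset\Theta$.

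\section{Basic estimates}\label{basic}

\subsection{Localization}

Fix a smooth $\psi$ supported in $B(0,1)$ with $\sum_{z\in\Z^3}\psi(x-z)^2=1$. For $\rho>0$, the standard IMS localization formula gives
\begin{equation}\label{ims}
\int Wg^2-\frac12\int|\nabla g|^2\le\sum_{z\in\rho\Z^3}\Big(\lambda_W\big(B(z,\rho)\big)+\frac C{\rho^2}\Big)\int\psi\Big(\frac{x-z}\rho\Big)^2g(x)^2\,dx.
\end{equation}
Take $W=V_\nu$, and let $\nu^z$ be the restriction of $\nu$ to $B(z,2\rho)$. We obtain
\begin{equation}\label{loc}
\lambda(\nu)\le\frac C{\rho^2}+\sup_{z\in\rho\Z^3}\bigg\{\lambda_{V_{\nu^z}}\big(B(z,\rho)\big)+4\int_{|y-z|>2\rho}\frac{\nu(dy)}{|y-z|^2}\bigg\}.
\end{equation}

\begin{lemma}\label{near}
For all $\theta>0$ and $z\in\Z^3$,
$$
\lambda_{\theta V^0}\big(B(z,1)\big)\le C\Lambda_\theta(z),\qquad
\lambda_{\theta V^0}\big(B(z,5)\big)\ge c\Lambda_\theta(z)-C.
$$
\end{lemma}

\proof Let $\nu=\theta\omega|_{B(z,2)}$. On $B(z,1)$ we have $\theta V^0\le V_\nu$, which gives the first bound. Put $\lambda=\lambda_{\theta V^0}(B(z,5))$. Since $V_\nu\le\theta V^0\1_{B(z,3)}+4\nu(\R^3)$, \eqref{ims} with $\rho=1$ gives $\lambda(\nu)\le\lambda^++4\nu(\R^3)+C$. A fixed test function that is a positive constant on $B(z,3)$ gives $\lambda\ge c\nu(\R^3)-C$. These two inequalities imply the second bound. \qed

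\subsection{A zero--infinity law}

The next lemma is in the spirit of Tanny's law for stationary sequences \cite{Tanny}.

\begin{lemma}\label{01}
The quantity $\kappa=\limsup_{R\to\infty}R^{-2}\lambda(\theta\omega_R)$ is almost surely $0$ or almost surely $\infty$.
\end{lemma}

\proof By monotonicity of $\lambda$, $\kappa$ is invariant under translations of $\omega$. Hence it is constant. Suppose that $0<\kappa<\infty$, and apply \eqref{loc} to $\theta\omega_R$ with $\rho=R/5$. The integral term is $O(R)$, uniformly in $z$. So along a random sequence $R\to\infty$ there are points $z$ with $|z|\le R+2\rho$ and $\lambda(\theta\omega|_{B(z,2\rho)})>\kappa R^2/2$. Every $x\in B(z,\rho)$ then satisfies
$$
\lambda\big(\theta\omega|_{B(x,3\rho)}\big)>\tfrac{25}{18}\,\kappa\,(3\rho)^2.
$$
These $x$ fill a fraction $10^{-3}$ of $B(0,2R)$. By the ergodic theorem, the event $\{\sup_{r\ge n}r^{-2}\lambda(\theta\omega_r)>\frac{25}{18}\kappa\}$ therefore has probability at least $10^{-3}$, for every $n$. Letting $n\to\infty$ gives $\kappa\ge\frac{25}{18}\kappa$, a contradiction. \qed

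\subsection{Feynman--Kac bounds}

Our potentials are unbounded, so we need a lower bound that does not involve $\sup W$.

\begin{lemma}\label{FKl}
If $W\ge0$ is locally integrable and $R^2\ge t$, then
$$
\E_0\Big[e^{\int_0^tW(B_s)ds};\ T_{4R}>t\Big]\ge c\exp\Big\{\frac t4\lambda_W\big(B(0,R)\big)-\frac{4R^2}t\Big\}.
$$
\end{lemma}

\proof If $\lambda_W(B(0,R))\le R^{-2}$, use $\P_0\{T_{4R}>t\}\ge c$. Otherwise take any $\lambda$ with $R^{-2}\le\lambda<\lambda_W(B(0,R))$, and let $D=B(0,2R)$. Replace $W$ by $\tau(W\wedge n)\1_{B(0,R)}$, with $n$ large and $\tau\in(0,1)$ chosen so that $\lambda_W(D)=\lambda$.

Let $\varphi\ge0$ be the principal Dirichlet eigenfunction, with $\|\varphi\|_2=1$. Then $\varphi=G(W\varphi)$, where $G$ is the Dirichlet resolvent $(\lambda-\frac12\Delta)^{-1}$ in $D$. Its kernel is at most $e^{-\sqrt{2\lambda}|x-y|}/(2\pi|x-y|)$, so $\|G(\cdot,y)\|_2\le C\lambda^{-1/4}$. For $|y|\le R$ we also have
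$$
\|G(\cdot,y)\|_1=\lambda^{-1}\big(1-\E_ye^{-\lambda T_{2R}}\big)\ge c\lambda^{-1},
$$
because $\lambda R^2\ge1$. Hence $1\le C\lambda^{-1/4}\|W\varphi\|_1\le C\lambda^{3/4}\|\varphi\|_1$. By the spectral theorem,
$$
\int_D\E_x\Big[e^{\int_0^{t/2}W(B_s)ds};\ T_{2R}>t/2\Big]dx\ge e^{\lambda t/2}\|\varphi\|_1^2\ge c\lambda^{-3/2}e^{\lambda t/2}.
$$
A Brownian bridge of duration $t/2$ from $0$ to $x\in D$ stays in $B(0,4R)$ with probability at least $c$. So the density of $B_{t/2}$ on $\{T_{4R}>t/2\}$ is at least $ct^{-3/2}e^{-4R^2/t}$ on $D$. Apply the Markov property at time $t/2$ and the bound $(\lambda t)^{-3/2}e^{\lambda t/4}\ge c$. Then let $\lambda$ increase to its upper limit. \qed

The upper bound uses exponential weights, as in Davies \cite{Davies}. We pass from an integral bound to the value at the origin by averaging over spheres, an idea taken from \cite[Lemma 3.6]{CR}.

\begin{lemma}\label{FKu}
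Almost surely, for all finite $\theta_1,K_0$ there is $K<\infty$ with the following property. Let $t>0$ and $H\ge0$. Let $W\ge0$ satisfy $W\le\theta_1V_{\omega_2}+K_0$ on $B(0,1)$, and
$$
\lambda_W\big(B(z,1)\big)\le H+\frac{|z|^2}{64t^2},\qquad z\in\Z^3.
$$
Then $\log\E_0e^{\int_0^tW(B_s)ds}\le Ht+C(t+t^{-1})+K$.
\end{lemma}

\proof Let $w(s,x)=\E_xe^{\int_0^sW(B_r)dr}$. By \eqref{ims}, with $H'=H+C+1/(32t^2)$,
$$
\int Wg^2-\frac12\int|\nabla g|^2\le\int Ug^2,\qquad U(x)=H'+\frac{|x|^2}{32t^2}.
$$
The function $S(s,x)=H's+(t+s)|x|^2/(16t^2)$ satisfies $\partial_sS\ge U+\frac12|\nabla S|^2$ for $0\le s\le t$. Let $w_n$ solve $\partial_sw_n=\frac12\Delta w_n+(W\wedge n)w_n$ in $B(0,n)$, with initial value $1$ and boundary value $0$. For $g=w_ne^{-S}$,
$$
\frac12\frac d{ds}\int g^2=\int\Big(W\wedge n+\frac12|\nabla S|^2-\partial_sS\Big)g^2-\frac12\int|\nabla g|^2\le0.
$$
Since $w_n\uparrow w$, it follows that
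\begin{equation}\label{L2}
\int_{B(0,1)}w(t,x)^2dx\le(8\pi t)^{3/2}\exp\Big\{2H't+\frac1{4t}\Big\}.
\end{equation}

The variable $V_{\omega_2}(0)$ has finite mean, so it is almost surely finite. Choose $r_1\in(0,1)$ with $32\theta_1\omega(B(0,r_1))\le1$. For $0<|y|\le1$, the process $|B_s-y|^{-1/2}\exp\{\frac18\int_0^s|B_r-y|^{-2}dr\}$ is a positive local martingale. Hence
$$
\E_0\exp\Big\{\frac18\int_0^{T_1}|B_s-y|^{-2}ds\Big\}\le(2/|y|)^{1/2}.
$$
Jensen's inequality in $y$ gives $\E_0\exp\{4\theta_1\int_0^{T_1}V_{\omega_{r_1}}(B_s)ds\}<\infty$. On $B(0,r_1/2)$ we have $W\le\theta_1V_{\omega_{r_1}}+K_1$, where $K_1$ depends only on $\omega,\theta_1,K_0$. Choose $r_0<r_1/2$ so small that $\E_0e^{4K_1T_{r_0}}<\infty$. By Cauchy--Schwarz, $\E_0\exp\{2\int_0^{T_{r_0}}W(B_s)ds\}\le K$.

For $r\le r_0$, the strong Markov property and $W\ge0$ now give
$$
w(t,0)^2\le\Big(\E_0\Big[e^{\int_0^{T_r}W(B_s)ds}\,w(t,B_{T_r})\Big]\Big)^2\le K\,\E_0\big[w(t,B_{T_r})^2\big].
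$$
The point $B_{T_r}$ is uniform on its sphere. Multiply by $r^2$, integrate over $0<r<r_0$, and use \eqref{L2}. \qed

\subsection{The binding radius of a point configuration}

Let $\mu$ be a finite integer-valued measure. Let $D_1(x)\le D_2(x)\le\cdots$ be the distances from $x$ to its points, counted with multiplicity. Set $D_n=\infty$ if there are fewer than $n$ points.

\begin{lemma}\label{points}
For $\theta_0\le\theta\le1/8$, with constants depending only on $\theta_0>0$,
$$
\ell_{\theta\mu}(x)\asymp\min\big\{e^{\pi/\eta}D_{k+1}(x),\ D_{k+2}(x)\big\}.
$$
\end{lemma}

\proof The upper bound is \eqref{e2}, since $2(k+2)\theta-\frac14\ge2\theta_0$. For the lower bound we may assume that $s_1=\log D_{k+1}(x)$ is finite. The coefficient $q$ of $f^2$ in \eqref{ell} is at most $\eta^2-2\theta\le0$ for $s<s_1$, and at most $\eta^2$ for $s<\log D_{k+2}(x)$. Let $\phi=\arcsin(\eta/\sqrt{2\theta})$ and
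$$
f_0(s)=\begin{cases}
\exp\{\sqrt{2\theta-\eta^2}\,(s-s_1)\}\sin\phi,&s\le s_1,\\
\sin(\eta(s-s_1)+\phi),&s>s_1.
\end{cases}
$$
This function is $C^1$. It is positive and satisfies $f_0''+qf_0\le0$ for $s<\min\{s_1+(\pi-\phi)/\eta,\log D_{k+2}(x)\}$. Writing a test function as a multiple of $f_0$ proves \eqref{ell} on that half-line. Finally, $\phi/\eta\le\pi/(2\sqrt{2\theta_0})$. \qed

\begin{lemma}\label{tail}
For the Poisson field, uniformly in $\theta_0\le\theta\le1/8$ and $v\ge1$,
$$
\P\{\Lambda_\theta(0)>v\}\asymp e^{-3\pi k/\eta}\,v^{-3k/2}+v^{-3(k+1)/2}.
$$
\end{lemma}

\proof Let $N$ be the number of points in $B(0,2)$, and let $d_n$ be the radius of a smallest ball containing $n$ of them. By \eqref{e3} and Lemma \ref{points},
$$
cY\le\Lambda_\theta(0)\le CNY,\qquad Y=\max\big\{e^{-2\pi/\eta}d_{k+1}^{-2},\ d_{k+2}^{-2}\big\}.
$$
Given $N$, the points are independent and uniform. Hence $\P\{d_n<r\mid N\}\le N^nr^{3(n-1)}$ for all $r>0$, and $\P\{d_n<r,\,N=n\}\ge c_nr^{3(n-1)}$ for $r\le1$. The lemma follows, because $N$ has all moments and $k\le1/(8\theta_0)$. \qed

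\section{Lower bounds}\label{lb}

\subsection{Lower bounds for Theorems \ref{crit} and \ref{mom}}

Suppose that $\kappa=\infty$ in Lemma \ref{01}. Let $R\ge2$ and $W_R=\theta V_{\omega_R}$. Outside $B(0,2R-1)$ we have $W_R\le KR$. By \eqref{ims} with $\rho=1$,
$$
\lambda(\theta\omega_R)\le\max\big\{\lambda_{W_R}(B(0,3R)),\,KR\big\}+C.
$$
So $\limsup_RR^{-2}\lambda_{W_R}(B(0,3R))=\infty$. By \eqref{trunc}, $\theta\ol V\ge W_R-KR\log R$ on $B(0,12R)$. For each $t>0$ and all large $R$, Lemma \ref{FKl} therefore gives
$$
\log u_\theta(t)\ge\frac t4\lambda_{W_R}\big(B(0,3R)\big)-\frac{36R^2}t-KtR\log R-C.
$$
Hence $u_\theta(t)=\infty$ for all $t>0$, which is alternative (ii).

For every $\ep>0$ and integer $n\ge1$, counting lattice points shows that
\begin{equation}\label{BC}
\sum_{z\in n\Z^3}\P\{\Lambda_\theta(z)>\ep|z|^2\}<\infty\quad\Longleftrightarrow\quad\E\,\Lambda_\theta(0)^{3/2}<\infty.
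\end{equation}
Suppose that $\omega$ has finite range and that this moment is infinite. For $n$ large the events in \eqref{BC} are independent, so infinitely many of them occur. Thus $\kappa>0$. By Lemma \ref{01}, $\kappa=\infty$ and $\theta\notin\Theta$. \qed

\subsection{Lower bound for Theorem \ref{growth}}

Combine Lemmas \ref{near} and \ref{FKl} with \eqref{far}. For $\theta\le\theta_1$, $t>0$, $z\in\Z^3$ and $R\ge(|z|+5)\vee\sqrt t$, we get
\begin{equation}\label{low}
\log\E_0\Big[e^{\theta\int_0^t\ol V(B_s)ds};\ T_{4R}>t\Big]\ge ct\Lambda_\theta(z)-\frac{4R^2}t-KtR^\gamma-C.
\end{equation}
Young's inequality gives $KtR^\gamma\le R^2/t+K't^\beta$. For $t\ge1$, the choice $R=|z|+5\sqrt t$ thus yields
$$
\log u_\theta(t)\ge ct\Lambda_\theta(z)-10|z|^2/t-Kt^\beta.
$$
We may assume $c\le1/10$. Now take the supremum over $z$. \qed

\subsection{Lower bounds for Theorems \ref{length} and \ref{window}}

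For $1/16<\theta\le1/8$ we have $k=1$, $\eta=2\sqrt{\theta-1/16}$ and $e^{3\pi/\eta}=L_\theta$. Lemma \ref{tail} becomes
\begin{equation}\label{pair}
\P\{\Lambda_\theta(0)>v\}\asymp L_\theta^{-1}v^{-3/2}+v^{-3},\qquad v\ge1.
\end{equation}
Assume $L_\theta^{-1}\log R_\theta\to\infty$, and fix $H\ge1$. Consider the events $\{\Lambda_\theta(z)>H|z|^2\}$ for $z\in5\Z^3$ with $\sqrt{R_\theta}\le|z|\le R_\theta/8$. They are independent, and their probabilities sum to at least $cH^{-3/2}L_\theta^{-1}\log R_\theta$. So one of them occurs with probability tending to one. For such a $z$, \eqref{low} with $R=2|z|$ gives
$$
\log v_\theta\ge(ctH-16/t)|z|^2-Kt|z|^\gamma-C.
$$
Choosing $H>16/(ct^2)$ proves that $v_\theta\to\infty$ in probability.

Now let $\theta_0\le\theta\le1/16$, so that $k\ge2$. Constants may depend on $\theta_0$. Denote the two terms of $b_\theta(t)$ by $b'$ and $b''$. For $t,v\ge1$, Lemma \ref{tail} reads
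\begin{equation}\label{Q}
(t\sqrt v)^3\,\P\{\Lambda_\theta(0)>v\}\asymp Q(v):=\Big(\frac{b'}{tv}\Big)^{3(k-1)/2}+\Big(\frac{b''}{tv}\Big)^{3k/2}.
\end{equation}
If $\Psi_\theta(t)\le tv$, then $\Lambda_\theta(z)\le2v$ for all $z\in5\Z^3$ with $|z|\le t\sqrt v$. By independence, this has probability at most $e^{-cQ(v)}$. For fixed $\ep<1/2$ and all large $t$, we conclude that
$$
\P\{\Psi_\theta(t)\le\ep b_\theta(t)\}\le\exp\{-c\ep^{-3/2}\}.
$$
Choose $\gamma$ so small that $\beta<1+16\theta_0$. Then $t^\beta=o(b_\theta(t))$, and $b_\theta(\tau t)\asymp b_\theta(t)$ for each fixed $\tau>0$, both uniformly in $\theta$. The lower bound in Theorem \ref{window} now follows from the one in Theorem \ref{growth}. \qed

\section{Upper bounds}\label{ub}

\subsection{Upper bounds for Theorems \ref{crit} and \ref{mom}}

Suppose that $\kappa=0$. By monotonicity, $\lambda(\theta\omega_R)$ is finite for every $R$. Put $W=\theta\max(\ol V,0)$. By \eqref{trunc}, $\lambda_W(B(z,1))$ is finite for every $z$, and is at most $o(|z|^2)$ as $|z|\to\infty$. So for each $t>0$, Lemma \ref{FKu} applies with some finite $H$. This gives alternative (i), and Theorem \ref{crit} is proved.

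Now assume $\E\Lambda_\theta(0)^{3/2}<\infty$. We apply \eqref{loc} to $\theta\omega_R$ with $\rho=1$. The eigenvalue term is at most $C\max_{|z|\le R+2}\Lambda_\theta(z)$. This is $o(R^2)$ by \eqref{BC} and the Borel--Cantelli lemma.

For the integral term, put $N(x)=\omega(B(x,1))$. A fixed test function shows that $\theta N(0)\le C(1+\Lambda_\theta(0))$, so $\E N(0)^{3/2}<\infty$. For every $H>0$, H\"older's inequality gives, uniformly in $z$ and $R\ge1$,
\begin{align*}
\int_{|y-z|>2}\frac{\omega_R(dy)}{|y-z|^2}&\le C\int_{B(0,R+1)}\frac{N(x)\,dx}{(1+|x-z|)^2}\\
&\le CHR+C\Big(\int_{B(0,R+1)}N(x)^{3/2}\1_{\{N(x)>H\}}dx\Big)^{2/3}.
\end{align*}
By the ergodic theorem, the last line divided by $R^2$ tends to $C(\E[N(0)^{3/2};N(0)>H])^{2/3}$. Letting $H\to\infty$ shows that $\kappa=0$. \qed

\subsection{Upper bound for Theorem \ref{growth}}

Let $W=\theta V^0+\theta|F|$. By Lemma \ref{near}, \eqref{far} and Young's inequality, for $\theta\le\theta_1$ and $t>0$,
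\begin{equation}\label{up}
\lambda_W\big(B(z,1)\big)\le C\Lambda_\theta(z)+\frac{|z|^2}{128t^2}+K(1+t)^{\beta-1}.
\end{equation}
We may assume $C\ge128$. Then $C\Lambda_\theta(z)\le t^{-1}\Psi_\theta(Ct)+|z|^2/(128t^2)$. Apply Lemma \ref{FKu} with $H=t^{-1}\Psi_\theta(Ct)+K(1+t)^{\beta-1}$. \qed

\subsection{Upper bounds for Theorems \ref{length} and \ref{window}}

Fix $t$, and let $H$ be large. By \eqref{pair}, the inequality $C\Lambda_\theta(z)\le H+|z|^2/(128t^2)$ holds for all $|z|\le R_\theta+1$, except on an event of probability at most
$$
C_t\big(L_\theta^{-1}\log(R_\theta+2)+H^{-3/2}\big).
$$
Off this event, apply \eqref{up} and Lemma \ref{FKu} to $W\1_{B(0,R_\theta)}$. This gives $\log v_\theta\le Ht+K_t$, where the finite random variable $K_t$ does not depend on $\theta\le1/8$. So $v_\theta$ is bounded in probability when $L_\theta^{-1}\log R_\theta\to0$.

In Theorem \ref{window} we have $k\ge2$, so both decay exponents in Lemma \ref{tail} are at least $3$. Hence, for $t,v\ge1$ and with $Q$ as in \eqref{Q},
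$$
\P\{\Psi_\theta(t)>tv\}\le\sum_{z\in\Z^3}\P\{\Lambda_\theta(0)>v+|z|^2/t^2\}\le CQ(v).
$$
Thus $\P\{\Psi_\theta(t)>Hb_\theta(t)\}\le CH^{-3/2}$ for $H\ge1$. Theorem \ref{growth}, with $\beta<1+16\theta_0$, completes the proof. \qed

\section{Proofs of the corollaries}\label{cor}

\subsection{Proof of Corollary \ref{ex}}

(a) If $\theta>1/8$, the binding radius vanishes at each point of $\omega$, so $\theta\notin\Theta$. Let $\theta\le1/8$, and let $\mu$ be a finite integer-valued measure. By \eqref{e1} and \eqref{e2}, $D_{k+1}\le\ell_{\theta\mu}\le e^{\pi/\eta}D_{k+1}$. Therefore, with constants depending only on $\theta$,
\begin{equation}\label{trim}
\Lambda(\theta\mu)\asymp\sup_x\sum_{n>k}D_n(x)^{-2}.
\end{equation}
So whether $\theta\in\Theta$ depends only on $k$. Together with monotonicity, this gives the form of $\Theta$.

For the examples, take a finite range point process whose points are at least $10$ apart, such as a Mat\'ern hard-core process. Replace each point by $k$ equally spaced collinear points starting at it. Let the spacings $\Delta$ of different clusters be independent and uniform on $(0,1/k)$. The ball $B(0,2)$ contains at most $k$ points, so $\Lambda_\theta(0)=0$ for $\theta\le1/(8k)$. For larger $\theta$, \eqref{e2} gives $\Lambda_\theta(0)\ge c_\theta\Delta^{-2}$ whenever a whole cluster lies in $B(0,2)$. Since $\E\Delta^{-3}=\infty$, Theorem \ref{mom} gives $\Theta=(0,\frac1{8k}]$.

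(b) Let $S$ be the sum in the statement, taken over ordered pairs. For $\mu=\omega_2$ and every $x$ we have $S\ge n(n-1)(2D_n(x))^{-3}$. So $D_n(x)^{-2}\le CS^{2/3}n^{-4/3}$ for $n\ge2$. By \eqref{trim}, $\Lambda_{1/8}(0)^{3/2}\le CS$, and Theorem \ref{mom} applies.

A determinantal process with translation invariant Hermitian kernel $\mathcal K$ is ergodic \cite{Sosh}. Its pair correlation is $\mathcal K(0)^2-|\mathcal K(x)|^2$. This is $O(|x|^\alpha)$ if $\mathcal K$ is $\alpha$-H\"older, so $\E S<\infty$.

(c) Suppose $16\theta m_*>1$, and choose $m<m_*$ with $16\theta m>1$. For $r\le1$, with probability at least $cr^3$ the ball $B(0,2)$ contains two atoms of mass at least $m$ within distance $r$. By \eqref{e2} and \eqref{e3}, $\P\{\Lambda_\theta(0)>v\}\ge cv^{-3/2}$ for $v\ge1$. Theorem \ref{mom} gives $\theta\notin\Theta$.

For the converse, it is enough to treat $m_*=1$ and $\theta=1/16$. Let $X=\omega(B(x,2r))$. Sum the products of the masses over ordered pairs, and over ordered triples, of distinct atoms in this ball. On $\{X\ge2\}$ these two sums are at least $X(X-1)$ and $X(X-1)(X-2)$. Their expectations are constant multiples of $r^6$ and $r^9$. Hence, for $0<L<1$,
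$$
\P\{X>2\}\le Cr^6,\qquad\P\{X>2+L\}\le Cr^9/L.
$$
For $r\le1$, each ball of radius $r$ that meets $B(0,2)$ lies in one of $Cr^{-3}$ fixed balls of radius $2r$. So, off an event of probability $CL^5$, all balls of radius $L^2$ have $\omega_2$-mass at most $2$, and all balls of radius $L$ have $\omega_2$-mass at most $2+L$.

For $\nu=\theta\omega_2$, the coefficient in \eqref{ell} is then nonpositive for $s\le2\log L$, and at most $L/8$ for $s\le\log L$. If $f(\log L)=0$, then $\int_{2\log L}^{\log L}f^2\le(\log L)^2\int f'^2$. Since $L(\log L)^2\le8$, \eqref{ell} holds for every $x$. We have shown that $\P\{\ell_*<L\}\le CL^5$, so $\E\ell_*^{-4}<\infty$. The variable $\omega(B(0,2))$ has all moments. By \eqref{e3} and H\"older's inequality, $\E\Lambda_\theta(0)^{3/2}<\infty$.

(d) Take the hard-core process from (a). Independently, with probability $2^{-n}$ for $n\ge1$, replace each point by two atoms of mass $(1+1/n)/16$ at distance $\Delta_n\le1$. By \eqref{e2}, we can choose $\Delta_n>0$ so that this pair has $\Lambda\ge4^n$. Then $\E\Lambda_1(0)^{3/2}=\infty$. For $\theta<1$, each atom of $\theta\omega$ has mass less than $1/8$, and only finitely many types of pairs have mass above $1/8$. So $\Lambda_\theta(0)$ is bounded, by \eqref{e1} and \eqref{e3}. Theorem \ref{mom} gives $\Theta=(0,1)$. \qed

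\subsection{Proof of Corollary \ref{test}}

Let $r_n=2^nh(2^n)^{1/2}$ and $A_n=\{z\in\Z^3:r_{n-1}<|z|\le r_n\}$, so that $\#A_n\asymp r_n^3$. For each $\ep>0$ there is $\tau\in(0,1)$ with $h(\tau t)\le\ep h(t)\le h(t/\tau)$ for large $t$. By a change of variable, for every $\ep>0$ the integral in the statement converges if and only if
$$
\sum_nr_n^3\,\P\{\Lambda_\theta(0)>\ep h(2^n)\}<\infty.
$$
Apply the two Borel--Cantelli lemmas, the second along a sparse sublattice. They show that $\limsup_n\max_{z\in A_n}\Lambda_\theta(z)/h(2^n)$ is $0$ if the integral converges, and $\infty$ if it diverges.

In the divergent case, use the bound $\Psi_\theta(c2^n)\ge2^n(c\Lambda_\theta(z)-c^{-1}h(2^n))$ for $z\in A_n$. In the convergent case every $\Lambda_\theta(z)$ is finite. Moreover, $h(2^n)\le h(t)+C|z|^2/t^2$ for $z\in A_n$ and $t\ge1$, as one sees by treating $t\ge2^n$ and $t<2^n$ separately. So for each $\ep>0$,
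$$
\Lambda_\theta(z)\le\ep\big(h(t)+|z|^2/t^2\big)+K_\ep,\qquad z\in\Z^3,\ t\ge1.
$$
This gives $0\le\Psi_\theta(\tau t)=o(th(t))$ for every fixed $\tau>0$. Since $t^\beta=o(th(t))$, Theorem \ref{growth} settles both cases. \qed

\section{Hardy inequality}\label{H}

This section proves Theorem \ref{hardy}. The lower bound needs only radial test functions.

\begin{lemma}\label{Hl}
For every $x$, $\lambda(\nu)\ge(8e^2)^{-1}\ell_\nu(x)^{-2}$.
\end{lemma}

\proof By translation and scaling, it suffices to show that $\ell_\nu(0)<1$ implies $\lambda(\nu)\ge(8e^2)^{-1}$. Put
$$
q(s)=2\nu(B(0,e^s))-\tfrac14,\qquad J(f)=\int(f'^2-qf^2)\,ds.
$$
There is a Lipschitz $f\ge0$, compactly supported in $(-\infty,0]$, with $J(f)<0$. The function $q$ is nondecreasing, and $s_0=\inf\{s:q(s)>0\}$ lies in $[-\infty,0)$. If $s_0$ is finite, replace $f$ by $f\wedge f(s_0)$ on $(-\infty,s_0)$. This does not increase $J$. Let $G=\int_{s_0}^0e^sf'^2ds$. By Cauchy--Schwarz, $f(s)^2\le e^{-s}G$ for all $s\le0$. In particular, $G>0$.

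We now stretch $f$. Let $\Phi(s)=s+\int_{-\infty}^se^r\1_{\{r>s_0\}}dr$, and define $h$ by $h\circ\Phi=f$. We have $q(\Phi)\Phi'\ge q$ almost everywhere, and $1/\Phi'\le1-e^s/2$ on $(s_0,0)$. Hence
$$
J(h)\le J(f)-\frac G2\le-\frac G2,\qquad\int h^2e^{2s}ds\le2e^2\int f^2e^{2s}ds\le2e^2G.
$$
For $|y|\le r$, the mean of $|z-y|^{-1}$ over the sphere $|z|=r$ is $1/r$. So the mean of $V_\nu$ over that sphere is at least $\nu(B(0,r))/r^2$. For $g(z)=|z|^{-1/2}h(\log|z|)$ it follows that
$$
\int V_\nu g^2-\frac12\int|\nabla g|^2\ge-2\pi J(h)\ge\pi G,\qquad\int g^2=4\pi\int h^2e^{2s}ds\le8\pi e^2G.
$$
This proves the lemma. \qed

The next lemma is the main step. It says that the one-dimensional tests \eqref{ell} imply the full three-dimensional inequality, on a ball that is smaller by a fixed factor.

\begin{lemma}\label{Hu}
Let $\nu$ be carried by a ball $B_0$ of radius $e^{-15}L$, and suppose that $\ell_\nu(x)\ge L$ for all $x$. Then
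$$
\int V_\nu g^2\le\frac12\int|\nabla g|^2
$$
for every Lipschitz $g$ supported in $B_0$.
\end{lemma}

We use the expansion of a square, as in \cite{BDE}. For a $C^1$ vector field $X$, expanding $\int|\nabla g+2gX|^2\ge0$ gives
\begin{equation}\label{sq}
\frac12\int|\nabla g|^2\ge\int(\operatorname{div}X-2|X|^2)\,g^2.
\end{equation}
Taking for $X$ a constant multiple of the gradient of the logarithmic potential of $\nu$ corresponds to the product supersolutions of \cite{CZ}. To go beyond total mass $1/8$, we let the multiple depend on the value of that potential.

\medskip
\proof Scale so that $L=1$, and let $m=\nu(\R^3)$. If $m\le1/8$, integrate Hardy's inequality $\int g^2|z-y|^{-2}dz\le4\int|\nabla g|^2$ against $\nu(dy)$. So assume $m>1/8$. By \eqref{e2}, $2m-\frac14\le\pi^2/225$, and hence $m<3/16$.

Let $\nu_\ep$ be the convolution of $\nu$ with a smooth probability density supported in $B(0,\ep)$, where $\ep\le e^{-15}$. Since $V_{\nu_\ep}\to V_\nu$ in $L^1_{\rm loc}$, it suffices to prove the inequality with $V_{\nu_\ep}$ in place of $V_\nu$.

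\medskip\noindent\emph{Step 1: one center controls all balls.}
Let $B(x_*,D)$ be a smallest closed ball with $\nu$-mass at least $3/32$. Then $0\le D\le e^{-15}$. If $\nu(B(z,r))>3/32$, then $r\ge D$, and the two balls meet because $m<3/16$. Thus $B(z,r)\subset B(x_*,3r)$.

If $D>0$, let $s_*=\log D$. If $D=0$, choose $s_*<-15$ such that every ball of radius $e^{s_*}$ has $\nu_\ep$-mass at most $3/32$. Define
$$
M(s)=\begin{cases}3/32,&s<s_*,\\ \nu(B(x_*,e^s)),&s\ge s_*.\end{cases}
$$
This function is nondecreasing, with values in $[3/32,m]$. Convolution does not increase the largest mass of a ball of given radius, so
\begin{equation}\label{conc}
\nu_\ep\big(B(z,e^s/3)\big)\le M(s),\qquad z\in\R^3,\ s\in\R.
\end{equation}

\medskip\noindent\emph{Step 2: a Riccati equation.}
Put $q=2M-\frac14$. Let $f$ be the $C^1$ solution of $f''+qf=0$ that equals $e^{(s-s_*)/4}$ for $s\le s_*$. We claim that $f>0$ on $(-\infty,-4)$.

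Let $s_0=\inf\{s:q(s)>0\}\ge s_*$. On $(-\infty,s_0]$ the function $f$ is positive, increasing and convex. So $\delta=1/f'(s_0)$ is at most $4$. Suppose that $f$ has a first zero $s_1<-4$. Then $s_1>s_0$. Define
$$
h(s)=\begin{cases}
f(s)-1,&s_*\le s\le s_0,\\
f(s_0)-1+(s-s_0)/\delta,&s_0\le s\le s_0+\delta,\\
f(s-\delta),&s_0+\delta\le s\le s_1+\delta,
\end{cases}
$$
and $h=0$ elsewhere. On $[s_*,s_1+\delta]$ this function is $C^1$ and nonnegative, and it vanishes at both ends. On the three pieces, $h''+qh$ equals $-q$, $qh$ and $(q(s)-q(s-\delta))h$, all of which are nonnegative. Hence $\int(h'^2-qh^2)\le0$.

Since $\ell_\nu(x_*)\ge1$, this quadratic form is nonnegative on Lipschitz functions compactly supported in $[s_*,0)$. So $h$ is a minimizer, and it solves $h''+qh=0$ on $(s_*,0)$. That is impossible, because $h$ is nonzero and vanishes on $(s_1+\delta,0)$. The claim follows.

On $(-\infty,-4)$, the function $a=\frac14-\frac{f'}{2f}$ satisfies
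$$
a'=2a^2-a+M.
$$
It equals $1/8$ for $s\le s_*$, and it stays positive because $a'\ge-a$. Also $a\le3/8$ for $s\le-8$. Indeed, if $f'(s)<0$, then $f$ is concave on $[s,-4)$, so $f(s)+4f'(s)\ge0$.

\medskip\noindent\emph{Step 3: averaging.}
Redefine $a(s)=a(-8)$ for $s>-8$. Then $0\le a\le3/8$ on $\R$, and almost everywhere
$$
a'\ge2a^2-a+M-\tfrac14\1_{\{s>-8\}}.
$$
Put $\tilde a(s)=\int_0^\infty a(s+u)e^{-u}du$ and $p(s)=m^{-1}\int_0^\infty M(s+u)e^{-u}du$. The function $\tilde a$ is $C^1$. The function $p$ is continuous, with $\frac12\le M/m\le p\le1$. By Jensen's inequality,
$$
\tilde a'\ge2\tilde a^2-\tilde a+mp-\tfrac14e^{s+8},\qquad s\le-8.
$$
For $s\le-11$ we have $e^{s+8}<1/16$. So $A=\tilde a+e^{s+8}$ takes values in $[0,7/16]$ there, and
$$
A'-2A^2+A-mp\ge e^{s+8}\big(\tfrac74-4\tilde a-2e^{s+8}\big)\ge0.
$$
Set $\alpha=m/(1-2A)$. Then $\alpha'\ge-2A\alpha+2p\alpha^2$ and $-2A\alpha=m-\alpha$. Thus
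\begin{equation}\label{alpha}
\alpha\ge m,\qquad\alpha'\ge m-\alpha+2p\alpha^2\qquad\text{on }(-\infty,-11].
\end{equation}

\medskip\noindent\emph{Step 4: the logarithmic potential.}
Let $Y$ have law $\nu_\ep/m$, and write $E$ for its expectation. The function $\sigma(z)=E\log|z-Y|$ is smooth, and $m\Delta\sigma=V_{\nu_\ep}$. The map
$$
\Sigma(s)=-12-\log3-\int_s^{-11}p(u)\,du
$$
is a $C^1$ diffeomorphism from $(-\infty,-11)$ onto $(-\infty,-12-\log3)$. On $B_0$ we have $\sigma\le-15+\log3<-12-\log3$. So $s(z)=\Sigma^{-1}(\sigma(z))$ is defined near $B_0$, and $\nabla s=\nabla\sigma/p(s)$. We claim that
\begin{equation}\label{key}
|\nabla\sigma(z)|^2\le p(s(z))\,\Delta\sigma(z),\qquad z\in B_0.
\end{equation}

Fix $z$, and write $s=s(z)$, $r=e^s/3$ and $Z=|z-Y|^{-1}$. By \eqref{conc},
\begin{equation}\label{min}
E\min(1,rZ)=\frac1m\int_0^\infty\nu_\ep\big(B(z,re^u)\big)e^{-u}du\le p(s).
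\end{equation}
The function $u\mapsto E\log\max(e^u/3,|z-Y|)$ has derivative at most $p(u)$, again by \eqref{conc}. At $u=-11$ it is at least $-11-\log3$. So at $u=s$ it is at least $\Sigma(s)+1=\sigma(z)+1$. Subtracting $\sigma(z)$, we get
$$
1\le E\log^+(rZ)\le r\,EZ/e.
$$
Let $b=EZ/E(Z^2)$. Since $b\,EZ\le1$, the last display gives $2b\le r$. By \eqref{min},
$$
\frac{|\nabla\sigma(z)|^2}{\Delta\sigma(z)}\le\frac{(EZ)^2}{E(Z^2)}=E(2bZ-b^2Z^2)\le E\min(1,rZ)\le p(s).
$$
This proves \eqref{key}.

\medskip\noindent\emph{Step 5: the vector field.}
Take $X(z)=\alpha(s(z))\nabla\sigma(z)$. By \eqref{alpha} and \eqref{key}, on $B_0$,
\begin{align*}
\operatorname{div}X-2|X|^2&=\alpha\Delta\sigma+(\alpha'-2p\alpha^2)\frac{|\nabla\sigma|^2}p\\
&\ge\alpha\Delta\sigma-(\alpha-m)\frac{|\nabla\sigma|^2}p\ \ge\ m\Delta\sigma=V_{\nu_\ep}.
\end{align*}
Now \eqref{sq} proves the lemma. \qed

\noindent\textbf{Proof of Theorem \ref{hardy}: }
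If $\nu(\R^3)\le1/8$, both quantities vanish, by Hardy's inequality and \eqref{e1}. Otherwise $\ell=\ell_\nu$ is finite everywhere, by \eqref{e2}. If $\ell_*=0$, both quantities are infinite, by Lemma \ref{Hl} and \eqref{e3}. So let $0<\ell_*<\infty$, and put
$$
U(x)=\int\big(|x-y|\vee\ell(x)\big)^{-2}\nu(dy).
$$
On $B(x,\ell(x))$ we have $V_\nu\ge U(x)/4$. A test function in that ball gives $\lambda(\nu)\ge U(x)/4-C\ell(x)^{-2}$. By Lemma \ref{Hl}, $U(x)\le C\lambda(\nu)$, which is the lower bound.

For the upper bound, use \eqref{loc} with $2\rho=e^{-15}\ell_*$. The binding radii of $\nu^z$ are at least $\ell_*$, so the eigenvalue term is nonpositive by Lemma \ref{Hu}. By \eqref{e2}, $\nu(B(z,\ell(z)/e))\le(\pi^2+\frac14)/2<6$. Therefore
$$
\int_{|y-z|>2\rho}\frac{\nu(dy)}{|y-z|^2}\le\frac6{(2\rho)^2}+e^2U(z).
$$
It follows that $\lambda(\nu)\le C\ell_*^{-2}+C\Lambda(\nu)$, and \eqref{e3} finishes the proof. \qed

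\end{document}
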